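# Corner- and edge-sharing links in sodium thiogermanate glasses through an exactly solvable network model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which intertetrahedral links a modifier destroys in glasses such as $x$Na$_2$S–$(1-x)$GeS$_2$. A mean-field network model is solved exactly for every composition and every distribution of $Q^n$ species. The losses of corner- and edge-sharing links obey a single law whose coefficients are measurable populations. Dilution of a fully connected network removes corner-sharing links exclusively if and only if the number of shared edges per tetrahedron is binomial. Bond scission can produce the opposite selectivity, and we give optimal bounds on its effect. We also prove that independent sodium groups generate a pre-peak in a structure factor truncated at half the simulation box. For two-sodium groups in the box used in the original simulations of these glasses, this peak falls at the reported position, 0.50 Å$^{-1}$.

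PACS numbers: 61.43.Bn, 61.43.Fs

## 1. Introduction

The addition of Na$_2$S turns glassy GeS$_2$ into a sodium conductor, whose properties depend on what remains of the covalent network. In this network two GeS$_4$ tetrahedra share either one sulfur atom (a corner) or two (an edge). A basic structural question is which of these links the modifier removes.

Blaineau and Jund [1] simulated 258-atom samples at eight compositions. They found that only corner-sharing links disappear. Since lithium had been reported to remove only edges in SiS$_2$, and sodium to remove both kinds in equal proportions, they regarded the outcome as unpredictable in advance. They also found a Na–Na pre-peak at 0.5 Å$^{-1}$, which they associated with a length of 12.6 Å and with sodium-rich zones. Diffraction and larger simulations have since refined the structure of individual thiogermanate [2,3] and thiosilicate [4] compositions (see also the review [5]). Statistical models describe network agglomeration [6] and the distribution of a modifier among network sites [7]. We know of no general criterion for the selectivity between links.

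Here we derive such a criterion. The closest earlier idea comes from polymer chemistry: Jacobson and Stockmayer [8] showed that the concentration of rings in equilibrium with very long linear chains is independent of dilution. Double bonds have also been included in Wertheim's theory of associating fluids [9,10]. We treat a four-connected network with arbitrary depolymerization, and find exactly when the Jacobson–Stockmayer plateau survives and what replaces it otherwise.

Section 2 defines the model, section 3 derives the results for the links and the pre-peak, and section 4 summarizes them. All numbers are either taken from the literature or evaluated from the formulas below.

## 2. Model

A tetrahedron of type $Q^n$ has $n$ bridging and $4-n$ terminal sulfur atoms. Let $\rho_n$ be its number density and $\rho=\sum_n\rho_n$. We assume $\rho_2+\rho_3+\rho_4>0$. The densities of bridging sulfur, corner links and edge links satisfy

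$$\rho_B=\tfrac12\sum_n n\rho_n=\rho_C+2\rho_E .\tag{1}$$

If a fraction $\theta$ of the added Na$_2$S cuts a bridge and the rest remains as free sulfide, then $\rho_B=\rho\,[2-\theta x/(1-x)]$.

We divide the sample into a fixed number of cells of volume $v$. Each contains $v\rho_n+o(v)$ tetrahedra of type $Q^n$, and the total number of bridging vertices is even. A configuration is built in two steps.

First, on each tetrahedron we choose $e$ disjoint pairs of bridging vertices, called edge ends. The other $n-2e$ bridging vertices are corner ends. A $Q^2$ or $Q^3$ with an edge end has weight $\eta_2>0$ or $\eta_3>0$, a $Q^4$ with two edge ends has weight $\beta>0$, and all others have weight 1. The weighted choices are counted by $H_n(y)=\sum_e h_{n,e}y^e$:

$$H_0=H_1=1,\quad H_2=1+\eta_2y,\quad H_3=1+3\eta_3y,\quad H_4=1+6y+3\beta y^2 .\tag{2}$$

Second, ends of the same kind are paired. A corner link between cells $i$ and $j$ has weight $a_{ij}v_c/v$, and an edge link has weight $b_{ij}v_e/v$. The bonding volumes $v_c$ and $v_e$ include the Boltzmann factors. The matrices $a$ and $b$ describe the spatial reach of the links. They are symmetric, non-negative and irreducible, with positive diagonals and unit row sums. We set $\kappa=v_e/(2v_c^2)$.

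We take the mean-field limit $v\to\infty$. Accidental self-links and repeated links then have vanishing density, as in any random pairing with bounded degrees [11].

The $\rho_n$ are arbitrary inputs. Any further energy that depends on the $Q^n$ labels and on the sodium atoms, but not on the two steps above, cancels from the conditional distribution of the links. No model of the $Q^n$ equilibrium is therefore needed. Homopolar bonds and three-fold sulfur are neglected. When compositions are compared, $\kappa$, $\beta$, $\eta_2$ and $\eta_3$ are held fixed, as for glasses frozen at a common temperature.

## 3. Results

We begin with the equilibrium numbers of links. For $y>0$ define

$$P_{n,e}=\frac{h_{n,e}y^e}{H_n},\qquad \varepsilon_n=\frac{yH_n'}{H_n},\qquad c_n=n-2\varepsilon_n,\tag{3}$$

$$E(y)=\tfrac12\sum_n\rho_n\varepsilon_n,\qquad C(y)=\tfrac12\sum_n\rho_nc_n,\qquad K(y)=\frac{y^2C^2}{E}.$$

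**Result 1.** *Let $\beta\le 9/2$. Then $K$ increases strictly from 0. In every cell, the fraction of $Q^n$ tetrahedra with $e$ shared edges converges in probability to $P_{n,e}$, evaluated at the unique root of $K(y)=\kappa$. Thus, whatever the matrices $a$ and $b$,*

$$\rho_E=E(y),\qquad \rho_C=C(y),\qquad y^2\rho_C^2=\kappa\rho_E .\tag{4}$$

*A root can fail to exist only if $\rho_1=\rho_3=0$. The network is then saturated with edges: $y=\infty$ and $\rho_C=0$.*

To prove this, let $\Phi$ be the sum of $\prod a_{ij}$ over all pairings of a set containing $z_i$ ends in cell $i$. We first show that

$$\Phi^2\le\prod_i z_i!\,.\tag{5}$$

As in [12], superpose two pairings. Orient each alternating cycle so that its lowest-numbered end is left along the first pairing. This maps pairs of pairings injectively to permutations of the same weight. A permutation is specified by a target cell for each end, followed by one of $\prod z_i!$ assignments within the cells. The weights of all choices of target cells sum to 1, because the rows of $a$ do. This gives (5).

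The bound is attained up to a factor $e^{o(v)}$ when $z_i=v\delta+o(v)$ for all $i$, with $\delta>0$ and $\sum z_i$ even. Indeed, the number of pairings with $M_{ij}$ links between cells $i$ and $j$ is

$$\frac{\prod_i z_i!}{\prod_{i<j}M_{ij}!\ \prod_i2^{M_{ii}}M_{ii}!}.$$

Take $M_{ij}=\lfloor v\delta a_{ij}\rfloor$ for $i\ne j$, adjusted by one along a spanning tree of $a$ so that the $M_{ii}$ are integers. Then $2M_{ii}=v\delta a_{ii}+o(v)$, and Stirling's formula gives the weight $e^{o(v)}\prod(z_i!)^{1/2}$. The same statements hold for $b$.

Now fix the populations $P^{(i)}$ in every cell. There are only polynomially many choices. By (5) and Stirling's formula, the weight of each is at most $\exp[v\sum_if(P^{(i)})+o(v)]$, uniformly, where

$$f(P)=\sum_{n,e}\rho_nP_{n,e}\ln\frac{h_{n,e}}{P_{n,e}}+\rho_C[\ln(2v_c\rho_C)-1]+\rho_E[\ln(2v_e\rho_E)-1].\tag{6}$$

Here $\rho_C$ and $\rho_E$ are computed from $P$. The bound is attained when all cells have the same $P$, with boundary values following by continuity. The populations therefore concentrate on the maximizer of $f$, provided it is unique.

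At fixed $\rho_E=t$, Gibbs' inequality shows that the first term of (6) is maximized only by (3), with $E(y)=t$. Its derivative with respect to $t$ is then $-2\ln y$. Using (1), the derivative of the maximized $f$ is $\ln[\kappa/K(y)]$. Since $E$ increases with $y$, it remains to prove that $K$ does too.

Put $\sigma=\sum_n\rho_n\,y\varepsilon_n'$, where $y\varepsilon_n'$ is the variance of $e$ among the $Q^n$. Then

$$\frac{d\ln K}{d\ln y}=2-\frac{2\sigma}{C}-\frac{\sigma}{2E}.\tag{7}$$

This is positive exactly when $\sigma<4CE/(C+4E)$. The right-hand side is concave and homogeneous of degree one in $(C,E)$, hence superadditive. It therefore suffices to treat each species $n\ge2$ alone. For $n=2,3,4$, the function $K$ is proportional to

$$\frac{y}{1+\eta_2y},\qquad \frac{y(1+\eta_3y)^2}{1+3\eta_3y},\qquad \frac{y(1+3y)^2}{(1+\beta y)H_4}.$$

The first two increase. For the third,

$$\frac{d\ln K}{d\ln y}=\frac{1+9y+(36-3\beta)y^2+3\beta(9-2\beta)y^3}{(1+\beta y)(1+3y)H_4},$$

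which is positive for all $y$ if and only if $\beta\le9/2$. Finally, $K\to0$ as $y\to0$. As $y\to\infty$, $K$ diverges whenever $C(\infty)=(\rho_1+\rho_3)/2$ is positive. This completes the proof.

From now on $\beta\le9/2$, and the network is unsaturated unless stated otherwise. Two parameters are fixed by the unmodified glass. If $P_0,P_1,P_2$ are its fractions of tetrahedra with 0, 1 and 2 shared edges, then $\beta=12P_0P_2/P_1^2$ and $y=P_1/(6P_0)$, and (4) gives $\kappa$. A binomial distribution corresponds to $\beta=3$. The NMR proportions in glassy SiS$_2$, roughly 1:2:1 [13], are of this kind.

We can now determine which links are destroyed.

**Result 2.** *For any change of the $\rho_n$,*

$$(1+D)\,d\ln\rho_E=2D\,d\ln\rho_C-\sum_n\left(\frac{c_n}{\rho_C}-\frac{\varepsilon_n}{\rho_E}\right)d\rho_n,\qquad D=1-\frac{\sigma}{2\rho_E}-\frac{\sigma}{\rho_C}>-1.\tag{8}$$

*Under dilution, meaning that all $\rho_n$ decrease by a common factor, the sum vanishes and $\rho_C$ decreases strictly. The density $\rho_E$ stays constant over an interval of dilutions if and only if $\rho_1=\rho_3=0$ and there is a number $\nu$ such that $H_n=(1+\nu y)^{n/2}$ for every species present. In that case $\rho_E=\kappa\nu^2/4$.*

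To obtain (8), differentiate the three equations (4):

$$d\ln\rho_E=\frac{\sigma\,d\ln y+\sum\varepsilon_nd\rho_n}{2\rho_E},\qquad d\ln\rho_C=\frac{-2\sigma\,d\ln y+\sum c_nd\rho_n}{2\rho_C},$$

$$d\ln y=\tfrac12d\ln\rho_E-d\ln\rho_C .$$

Subtracting the second from the first and inserting the third gives (8). Moreover, $1+D$ exceeds the positive quantity (7).

Dilution lowers $K$ at fixed $y$, so the root $y$ increases and $\rho_C$ decreases. By (4), the ratio $\nu=2E/(yC)$ equals $2(\rho_E/\kappa)^{1/2}$ at the root. This ratio is a rational function of $y$ that does not contain the dilution factor. Thus $\rho_E$ is constant on an interval exactly when $\nu$ is identically constant. With $C=\rho_B-2E$, this condition reads

$$\sum_n\rho_n\frac{H_n'(y)}{H_n(y)}=\frac{\nu\rho_B}{1+\nu y}.$$

All residues on the left are positive, so no poles cancel. Every zero of every $H_n$ present must therefore equal $-1/\nu$. Comparing residues gives $\sum\rho_n\lfloor n/2\rfloor=\sum\rho_n n/2$, which excludes odd $n$. The converse follows by substitution, and Result 2 is proved.

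For a $Q^4$ network the condition is $\beta=3$, and then

$$\rho_E=\tfrac94\kappa,\qquad \rho_C=2\rho-\tfrac92\kappa\tag{9}$$

until the corner links are exhausted. Only corners are lost, although the modifier has no chemical preference for either link. The reason is that an edge link needs one partner tetrahedron whereas two corner links need two, and dilution makes partners scarce. This requires mixing on the scale of a link: a macroscopic Na$_2$S precipitate would leave the network unchanged.

The effect does not require large samples. For one cell with $N$ such tetrahedra, $N_E$ edge links and $N_C=2N-2N_E$ corner links, the weight is

$$W(N_E)=\binom{2N}{2N_E}9^{N_E}(2N_E-1)!!\,(2N_C-1)!!\left(\frac{v_e}{v}\right)^{N_E}\left(\frac{v_c}{v}\right)^{N_C}.$$

Hence

$$\frac{W(N_E+1)}{W(N_E)}=\frac{9\kappa v/4}{N_E+1}\cdot\frac{4N_C(N_C-1)}{(2N_C-1)(2N_C-3)}.$$

For $N_C\ge50$, this ratio is within 2.1% of that of a Poisson law whose mean is independent of $N$.

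Nor does the effect require fine tuning of $\beta$. Let $\varphi=2\rho_E/\rho_B$ be the share of edges in the bridging sulfur, and $\chi=2\,d\rho_E/d\rho_B$ their share in the bridging sulfur lost. For a $Q^4$ network, the definition of $D$ gives

$$D=\frac{P_1^2-4P_0P_2}{4\varphi(1-\varphi)}=\frac{\varphi^2-P_2}{\varphi(1-\varphi)}.$$

For every $\beta\le3$ we therefore have $0\le D\le\varphi/(1-\varphi)$. Under dilution, (8) yields

$$0\le\chi\le\frac{2\varphi^2}{1-\varphi+2\varphi^2}.\tag{10}$$

The loss of edges is thus of second order in $\varphi$, whereas an unselective loss would give $\chi=\varphi$.

A real modifier also cuts bridges. Suppose that the first additions create $Q^3$ units, and let $\omega$ be the volume of a modifier unit divided by that of a network-former unit. At $x=0$ we have $d\rho_3=2\theta\rho\,dx$ and $d\rho_4=-(2\theta+\omega)\rho\,dx$, so $d\rho_B=-(\theta+2\omega)\rho\,dx$. For $\beta=3$ we also have $D=0$, $\varepsilon_4=2\varphi$ and $\rho_E=\varphi\rho$. Equation (8) becomes

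$$\chi=\frac{2\theta\,(3\varphi-2\varepsilon_3)}{(1-\varphi)(\theta+2\omega)},\qquad \varepsilon_3=\frac{\eta_3\varphi}{1-\varphi+\eta_3\varphi}.\tag{11}$$

Even for $\eta_3=1$, when terminal sulfur neither favors nor hinders edge sharing, this formula contains all three reported behaviors:

- Only corners are lost when $\theta=0$.
- The two kinds are lost in equal proportions when $2\omega=\theta(1+\varphi)/(1-\varphi)$.
- Only edges are lost when $2\omega=\theta(3\varphi-1)/(1-\varphi)$, which requires $\varphi\ge1/3$.

We now evaluate (11) with $\eta_3=1$ and no fitting. For GeS$_2$ we assume $\beta=3$ and take $\varphi=0.186$ from the Ge–S–Ge angle distribution of [14]. In [1], the box edges of 19.21 Å at $x=0$ and 18.3 Å at $x=0.5$ give $\omega=0.73$. At $x=0.5$, 23.5% of the sulfur is bonded only to sodium, so $\theta=1-3\times0.235=0.295$. We use these averages over composition as initial values.

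For SiS$_2$ we assume complete reaction and a volume of 77 Å$^3$ per unit (about 2.0 g cm$^{-3}$). We take the crystal volume of 47 Å$^3$ for Li$_2$S and the atomic density 0.0430 Å$^{-3}$ for Na$_2$SiS$_3$ [4].

| Glass | $\varphi$ | $\theta$ | $\omega$ | $\chi$ from (11) | Behavior described in [1] |
|---|---|---|---|---|---|
| Li$_2$S–SiS$_2$ | 0.5 | 1 | 0.6 | 0.91 | edges only ($\chi=1$) |
| Na$_2$S–SiS$_2$ | 0.5 | 1 | 0.8 | 0.77 | equal proportions ($\chi=0.5$) |
| Na$_2$S–GeS$_2$, simulated | 0.186 | 0.295 | 0.73 | 0.08 | corners only ($\chi=0$) |

The ordering is correct and both extremes are approached. The middle value is too high, and matching it would require $\eta_3\approx1.4$. The comparison is only indicative, since the reported trends are qualitative and are not all normalized per volume. For Na$_2$S–GeS$_2$ with $\theta=1$, (11) gives $\chi=0.19\approx\varphi$. With these parameters, the preference for corners would disappear if all the sulfide reacted.

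At finite $x$ the edge content depends on the $Q^n$ distribution, which is often poorly known. Its possible range can nevertheless be found exactly.

**Result 3.** *At given $\rho$ and $\rho_B$, the largest and smallest values of $\rho_E$ are attained by distributions with at most two species. Suppose further that $\eta_2=\eta_3=1$ and $\beta\ge1$. Then the maximum is attained by the mixture of $Q^0$ and $Q^4$. The minimum is attained by the chemically ordered distribution, made of consecutive species, provided its root satisfies $y\le1/3$.*

Saturated networks are allowed here. For $0<t<\rho_B/2$, put $Y=(\kappa t)^{1/2}/(\rho_B-2t)$. We claim that

$$\operatorname{sign}(\rho_E-t)=\operatorname{sign}\Big(\sum_n\rho_n\varepsilon_n(Y)-2t\Big).\tag{12}$$

If $t=E(y_t)$ for some finite $y_t$, Result 1 shows that $\rho_E-t$ has the sign of $\kappa-K(y_t)$. This is the sign of $Y-y_t$, and hence of $E(Y)-t$. Otherwise $t\ge E(\infty)$, and both sides of (12) are negative.

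The expression on the right of (12) is affine in the $\rho_n$. A bound on $\rho_E$ that holds at the vertices of the polytope of distributions therefore holds throughout it. These vertices have at most two species, which proves the first statement.

For $\eta_2=\eta_3=\beta=1$, direct calculation gives

$$\varepsilon_4-2\varepsilon_2=\frac{4y}{H_2H_4},\qquad 3\varepsilon_4-4\varepsilon_3=\frac{6y(1+3y^2)}{H_3H_4},$$

$$\varepsilon_3-2\varepsilon_2=\frac{y(1-3y)}{H_2H_3},\qquad \varepsilon_4-2\varepsilon_3+\varepsilon_2=\frac{y(1-3y+9y^2+9y^3)}{H_2H_3H_4}.$$

Increasing $\beta$ only increases $\varepsilon_4$. The first line therefore gives $\varepsilon_n\le n\varepsilon_4/4$, so the $Q^0$–$Q^4$ mixture maximizes the sum in (12) for every $t$. The second line shows that $\varepsilon_n$ is convex in $n$ for $y\le1/3$, so consecutive species minimize that sum. Choosing $t$ equal to the edge density of the ordered distribution completes the proof.

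For $\beta=3$ and $\eta_2=\eta_3=1$, randomly placed terminal sulfur gives a closed form between these bounds. In that case $\rho_n\propto\binom4n\tau^{4-n}H_n(y)$ for some $\tau\ge0$, and these weights sum to $[(1+\tau)^2+3y]^2$. Differentiation gives $2E/(yC)=3/(1+\tau)$ and $C=(2\rho-2E)/(1+\tau)$. Hence

$$\rho_E(x)=\rho_E(0)\left(\frac{\rho_B-2\rho_E}{2\rho-2\rho_E}\right)^2 .\tag{13}$$

For Na$_2$SiS$_3$, with the volumes above, the fraction of edge-sharing tetrahedra falls from 75% in SiS$_2$ to 20% for the ordered distribution and to 28% for the random one. The NMR value quoted in [4] is about 23%.

These results also limit what dilution can explain. For $\eta_2=\eta_3=1$ and $1\le\beta\le3$, Result 3 and (10) imply $\rho_E(x)\le\rho_E(0)$ whenever $\rho_B$ has decreased. The box of [1] shrinks by about 14%, so the edge count must fall at least that much. Equation (13) gives a fall from 16 to 9 edge links, against 140 to 55 corner links. A strictly constant count, if confirmed, would require an additional ingredient, such as an affinity between edges and terminal sulfur, $\beta>3$, or the coordination defects omitted here.

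We turn finally to the pre-peak. In [1] the structure factors are obtained by truncating the pair correlation functions at $R=L/2$, in a periodic box of edge $L$. For $M$ sodium atoms this gives

$$S_L(q)=1+4\pi\frac{M}{L^3}\int_0^R[g(r)-1]\,j_0(qr)\,r^2dr,\tag{14}$$

where the $j_l$ are spherical Bessel functions and $g$ is normalized by $M/L^3$. Using the total density as the prefactor does not move the maxima.

Let the sodium atoms form groups placed independently and uniformly in the box, so that there is no order between groups. Let $m-1>0$ be the mean number of partners of an atom in its own group, and let $\langle\cdot\rangle$ average over pairs within groups. The true structure factor is $S(q)=1+(m-1)\langle j_0(qr)\rangle$.

Put $F(u)=3j_1(u)/u$. Each of the $M-m$ atoms in other groups contributes $(\pi/6)F(qR)$ to (14) on average, while subtracting 1 from $g$ removes $M$ such terms. For groups of diameter less than $R$, therefore,

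$$S_L(q)=S(q)-\frac{\pi}{6}\,m\,F(qR).\tag{15}$$

This is an exact instance of the finite-size term of Salacuse, Denton and Egelstaff [15], and the danger of truncation is well known [16]. We now determine precisely when it creates a pre-peak. Let $u_*=5.763\ldots$ be the first positive zero of $j_2$, and set $\ell^2=(1-1/m)\langle r^2\rangle$.

**Result 4.** *Suppose that all distances within groups lie in $(0,L/3]$. Then $S$ decreases strictly on $0<q\le u_*/R$. If $\ell^2<\pi L^2/40$, then $S_L$ has exactly one stationary point $q_p$ in this interval, and it is a maximum. Otherwise $S_L$ decreases there. For fixed groups, $q_pL\to2u_*$ as $L\to\infty$.*

With $J(u)=15j_2(u)/u^2$ and $A(q)=(1-1/m)\langle r^2F(qr)\rangle$, differentiation gives

$$S'=-\frac{mq}{3}A,\qquad S_L'=\frac{mq}{3}\left[\frac{\pi R^2}{10}J(qR)-A(q)\right].\tag{16}$$

We use the products $F(u)=\prod_k(1-u^2/\alpha_k^2)$ and $J(u)=\prod_k(1-u^2/\gamma_k^2)$ over the positive zeros of $j_1$ and $j_2$. These zeros satisfy $\alpha_k/\gamma_k>2/3$. For $k=1$ the ratio is $4.493/5.763$, and for $k\ge2$ the inequality follows from $\alpha_k>k\pi$ and $\gamma_k<(k+1)\pi$.

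Since $r\le2R/3$, each factor $(1-q^2r^2/\alpha_k^2)/(1-q^2R^2/\gamma_k^2)$ is positive and strictly increasing for $0<q<u_*/R$. Its numerator remains positive at the endpoint. Thus $A>0$, and $A(q)/J(qR)$ increases strictly from $\ell^2$ to infinity. Equation (16) then gives the statements on monotonicity and uniqueness. At the maximum, $J(q_pR)\le10\ell^2/(\pi R^2)$. This tends to zero as $L\to\infty$, which proves the limit.

In [1], $L\ge18.3$ Å and the Na–S distance is $r_0=2.4$ Å. Sodium atoms on a common sulfur satisfy $r\le4.8$ Å $<L/3$ and $\ell^2<23.1$ Å$^2<\pi L^2/40$. Independent groups of this kind therefore produce a pre-peak whatever their size and bond angles.

For independent, isotropic bond directions, $\langle j_0(qr)\rangle=j_0^2(qr_0)$, and the peak position solves

$$1-\frac1m=\frac{\pi j_2(qR)}{4qr_0\,j_0(qr_0)\,j_1(qr_0)}.\tag{17}$$

For $L=18.3$ Å we find:

| $q$ (Å$^{-1}$) | 0.39 | 0.45 | 0.50 | 0.55 | 0.63 |
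|---|---|---|---|---|---|
| Right side of (17) | 1.04 | 0.74 | 0.50 | 0.28 | 0.00 |
| $m$ | none | 3.8 | 2.0 | 1.4 | $\to1$ |

The peak always lies between 0.39 and 0.63 Å$^{-1}$, and for Na$_2$S units ($m=2$) it lies at 0.50 Å$^{-1}$. For these units $S_L$ rises from 0.95 at $q=0$ to 1.61 at the peak, while the true $S$ falls from 2 to 1.60.

Between 0.39 and 0.63 Å$^{-1}$ we have $\partial S_L/\partial m=j_0^2(qr_0)-(\pi/6)F(qR)>0.43-0.10$. The peak therefore grows with the number of sodium atoms per sulfur, and this number increases with $x$ in [1]. Neither the position nor the growth of the reported peak establishes order at 12.6 Å. Sodium-rich zones may still exist, but they need independent evidence.

## 4. Conclusion

We have obtained a law, equation (8), that determines the selectivity between corner- and edge-sharing links at every composition and for every $Q^n$ distribution. It gives a necessary and sufficient condition for the exclusive loss of corners under dilution, and it contains the opposite behavior of edge-rich networks under scission. Optimal bounds on the edge content follow when the $Q^n$ distribution is unknown. These statements are exact for the mean-field model. Their accuracy for real glasses, which have short-range geometric constraints and coordination defects, has been checked here only roughly.

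We have also shown that independent Na$_2$S units reproduce the position of the simulated sodium pre-peak through a finite-size effect. Two tests follow. If terminal sulfur has no affinity for edges, the preference for corners should weaken as the amount of free sulfide decreases. If the pre-peak has the origin described here, it must move below 0.32 Å$^{-1}$ when the box edge is doubled.

## References

[1] S. Blaineau and P. Jund, arXiv:cond-mat/0607158 (2006).

[2] M. Kassem, T. Bounazef, A. Sokolov, M. Bokova, D. Fontanari, A. C. Hannon, I. Alekseev and E. Bychkov, Inorg. Chem. **61**, 12870 (2022).

[3] M. Micoulaut *et al.*, Phys. Rev. B **108**, 144205 (2023).

[4] L. Legrand, L.-M. Poitras, N. Sator and M. Micoulaut, arXiv:2503.21624 (2025).

[5] A. Pradel and A. Piarristeguy, C. R. Géoscience **354** (S1), 79 (2022).

[6] M. Micoulaut and R. Kerner, J. Phys.: Condens. Matter **9**, 2551 (1997).

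[7] J. C. Mauro, J. Chem. Phys. **138**, 12A522 (2013).

[8] H. Jacobson and W. H. Stockmayer, J. Chem. Phys. **18**, 1600 (1950).

[9] B. D. Marshall and W. G. Chapman, arXiv:1308.5449 (2013).

[10] M. P. Howard *et al.*, arXiv:2010.08027 (2020).

[11] B. Bollobás, Eur. J. Combin. **1**, 311 (1980).

[12] N. Alon and S. Friedland, Electron. J. Combin. **15**, N13 (2008).

[13] M. Tenhover *et al.*, Solid State Commun. **65**, 1517 (1988).

[14] S. Blaineau, P. Jund and D. A. Drabold, Phys. Rev. B **67**, 094204 (2003).

[15] J. J. Salacuse, A. R. Denton and P. A. Egelstaff, Phys. Rev. E **53**, 2382 (1996).

[16] D. Frenkel, arXiv:1211.4440 (2012).
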